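\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\title[Noetherian Koszul algebras]{On the Polishchuk--Positselski conjecture for noetherian Koszul algebras}
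\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Koszul algebra such that both $A$ and its dual $A^!$ have polynomial growth. A conjecture of Polishchuk and Positselski predicts that $A$ has the Hilbert series of a complete intersection of quadrics. We show that this fails for noetherian algebras. We construct an Artin--Schelter Gorenstein Koszul domain $A$ on eight generators, with $A$ and $A^!$ both finite over their centres, whose Hilbert series has poles at the primitive sixth roots of unity.

The algebra is a twisted homogeneous coordinate ring of a K3 surface. Its Koszul property comes from a Fourier--Mukai equivalence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{} Among commutative graded algebras, complete intersections are singled out by a growth condition. By a theorem of Gulliksen \cite{G2}, they are exactly the algebras for which the Betti numbers of the residue field grow polynomially.

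For noncommutative algebras the structural statement is lost \cite{KKZ}, but one may hope that its numerical consequences survive in the Koszul case. We show that they do not, even for Gorenstein domains which are finite modules over their centres.

\subsection{} Here is the problem. Let $A=\C\oplus A_1\oplus A_2\oplus\cdots$ be a Koszul algebra, with Hilbert series $h_A(t)=\sum\dim A_m\,t^m$. The Betti numbers of the $A$-module $\C$ are the coefficients of $h_{A^!}(t)=1/h_A(-t)$, where $A^!$ is the quadratic dual algebra.

Suppose that $A$ and $A^!$ both have polynomial growth. If $A$ is commutative, it is a complete intersection of quadrics, and so
\begin{equation}\label{eq:ci}
h_A(t)=\frac{(1+t)^a}{(1-t)^b}\qquad\text{for some integers } a,b\geq 0.
\end{equation}
This is also the Hilbert series of the tensor product of an exterior and a symmetric algebra. Formula \eqref{eq:ci} holds for the standard noncommutative examples as well: quantum polynomial rings such as the Sklyanin algebras, their quotients by regular sequences of normal quadrics, and the duals of all these.

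The conjecture that \eqref{eq:ci} holds without commutativity goes back to the book of Polishchuk and Positselski \cite{PP}. (A different conjecture of that book, which bounds the global dimension by the number of generators, was disproved by Iyudu and Shkarin \cite{IS}.) For noetherian algebras, the closest result known to us is due to Kirkman, Kuzmanovich and Zhang \cite[Theorem 1.12]{KKZ}. It says that if $h_A$ is rational and the Betti numbers grow subexponentially, then all zeros and poles of $h_A$ are roots of unity. The question is whether roots of unity other than $\pm1$ can occur for a noetherian Koszul algebra.

\subsection{} Our algebras are built from the following data. We identify line bundles on a K3 surface $X$ with their classes in $\NS(X)$. Congruences modulo $2$ are taken in this lattice.

\begin{definition}\label{def:adm}
An \textit{admissible triple} $(X,H,\sigma)$ consists of a complex projective K3 surface $X$, an ample class $H$ with $H^2=8$, and an automorphism $\sigma$ of $X$, such that:
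\begin{enumerate}
\item[(A1)] $|H.D|\geq5$ for every non-zero $D\in\NS(X)$ with $D^2\geq-2$;
\item[(A2)] $\sigma^*H\equiv H\pmod 2$;
\item[(A3)] $(\xi.H)(\xi.\sigma^*H)>0$ for every $\xi\equiv H\pmod2$ with $\xi^2\geq-8$.
\end{enumerate}
\end{definition}

By (A2), there is an ample line bundle $L$ with $2L=H+\sigma^*H$. Put $L_m=L\otimes\sigma^*L\otimes\cdots\otimes(\sigma^{m-1})^*L$. The twisted homogeneous coordinate ring of Artin and Van den Bergh \cite{AV} is
\[
B=B(X,L,\sigma)=\bigoplus_{m\geq0}H^0(X,L_m),\qquad a\cdot b=a\otimes(\sigma^m)^*b\quad(a\in B_m).
\]
For $\sigma=\id$, it is the coordinate ring of an intersection of three quadrics in $\mathbb P^5$.

\subsection{} We can now answer the question.

\begin{thm}\label{thm:main}
\textit{There is a Koszul algebra $A$ over $\C$ with the following properties.}
\begin{enumerate}
\item[a)] \textit{$A$ is a domain, and it is Artin--Schelter Gorenstein of dimension $3$.}
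\item[b)] \textit{Each of $A$ and $A^!$ is a finite module over a finitely generated central subalgebra. In particular, both are noetherian and have polynomial growth.}
\item[c)] \textit{The Hilbert series are}
\[
h_A(t)=h_{A^!}(t)=\frac{(1+t)^3(1+t+t^2)}{(1-t)^3(1-t+t^2)}=1+8t+32t^2+86t^3+\cdots.
\]
\end{enumerate}
\end{thm}

\begin{remark}
By c), $A$ is not a quotient of an algebra with Hilbert series $(1-t)^{-n}$ by a regular sequence of normal quadrics. Nor is it a quotient of a noetherian connected graded algebra of finite global dimension by a regular sequence of homogeneous central elements, of any degrees. Indeed, for such a quotient $\Ext(\C,\C)$ is a finite module over a polynomial ring of operators of cohomological degree $2$ (\cite{G1}, and \cite{AS} for associative rings). The generating series of its Betti numbers therefore has poles only at $\pm1$.

We do not decide whether $A$ is a quotient of a regular algebra by a more general normalizing sequence, as allowed in \cite{KKZ}. Also, $A$ has infinite global dimension, so Theorem \ref{thm:main} says nothing about Artin--Schelter regular algebras.
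\end{remark}

Theorem \ref{thm:main} is deduced from the following general statement.

\begin{thm}\label{thm:koszul}
\textit{For every admissible triple, the algebra $B$ is Koszul, and}
\begin{equation}\label{eq:hilb}
h_B(t)=\Big(\frac{1+t}{1-t}\Big)^2\Big(1+\frac14\sum_{i\geq1}\big(H.(\sigma^i)^*H\big)\,t^i\Big).
\end{equation}
\end{thm}

\subsection{Outline.}
A familiar way to prove that a coordinate ring is Koszul, going back to Lazarsfeld, is to twist a bundle, pass to the kernel of its evaluation map, and repeat; see \cite{PaPu}. For twisted coordinate rings of elliptic curves, Koszulity is treated in \cite{TV}. The method asks for infinitely many cohomology vanishings, for bundles of growing rank.

On a K3 surface, one step of this procedure is an autoequivalence $\Psi$ of the derived category, by the work of Mukai \cite{Mu} and Seidel--Thomas \cite{ST}. In the commutative case, it corresponds, up to translation, to the shift of grading on the singularity category \cite{O,BFK}. Serre duality turns the required vanishings into $\Ext^{<0}(\Psi^m\cO,\cO)=0$. They all hold at once if the objects $\Psi^m\cO$ lie in the heart of one $t$-structure.

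We find this heart on a second K3 surface $Y$, a moduli space of rank two bundles on $X$. For $\sigma=\id$, these are the spinor bundles, $Y$ is Mukai's double plane, and $B^!$ is a Clifford algebra. The link between Koszul duality and the derived equivalence is known in that case; see Kapranov \cite{Ka} and Ingalls--Khalid \cite{IK}. The new point is that the construction survives a twist by $\sigma$, provided $\sigma$ fixes $H$ modulo $2$ and no wall separates $H$ from $\sigma^*H$. The twist changes the Hilbert series. For a suitable symplectic automorphism of order $6$, both $B$ and $B^!$ still have polynomial growth.

\subsection{The contents of the paper.}
Section \ref{sec:prep} fixes notation and records the ring-theoretic properties of $B$.

Section \ref{sec:mukai} recalls the derived equivalence between $X$ and $Y$ and checks its hypotheses. In Section \ref{sec:kernels} we show that $\Psi$ permutes the points of $Y$.

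Section \ref{sec:koszul} proves Theorem \ref{thm:koszul}. Section \ref{sec:dual} describes $B^!$ in terms of $Y$ and completes the proof of Theorem \ref{thm:main}.

The admissible triples that we need are constructed in the Appendix.

\section{Preparation}\label{sec:prep}

\subsection{Graded algebras}\label{sub:alg}
All algebras are connected graded $\C$-algebras with finite-dimensional components. Such an algebra $A$ is \textit{Koszul} if the module $\C$ has a free resolution whose $m$-th term is generated in degree $m$.

In this case $A$ is generated by $V=A_1$, with a space of relations $R\subset V\otimes V$. Put $R_0=\C$, $R_1=V$, and
\[
R_{m+1}=(V\otimes R_m)\cap(R\otimes R_{m-1})\subset V^{\otimes(m+1)}.
\]
Then $A^!=\bigoplus R_m^*$, with the product dual to the inclusions $R_{m+n}\subset R_m\otimes R_n$. One has $h_A(t)h_{A^!}(-t)=1$; see \cite[Chapters 1--2]{PP}.

We call $A$ \textit{Artin--Schelter Gorenstein of dimension $d$} if, on each side, $A$ has injective dimension $d$ and $\Ext_A^\bullet(\C,A)$ is one-dimensional, concentrated in degree $d$.

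\subsection{Some notation}
From now on, $(X,H,\sigma)$ is an admissible triple and $\cO=\cO_X$. The word \textit{stable} refers to slope stability with respect to $H$, unless we say otherwise.

The Mukai vector of $F\in D^b(X)$ is $v(F)=(r,c,s)$, where $r$ is the rank, $c=c_1(F)$, and $r+s=\chi(F)$. The Mukai pairing satisfies
\[
\langle(r,c,s),(r',c',s')\rangle=c.c'-rs'-r's,\qquad \langle v(F),v(F')\rangle=-\chi(F,F').
\]
A stable sheaf has $v(F)^2\geq-2$. We put
\[
\mathbf v=(2,-H,2),\qquad \mathbf v^+=(2,H,2).
\]
These vectors are isotropic, and the corresponding sheaves have $c_2=4$ and $\chi=4$. Since $(2,\pm H,2+l)^2=-4l$,
\begin{equation}\label{eq:bound}
\text{no stable sheaf has Mukai vector }(2,\pm H,2+l)\text{ with }l>0.
\end{equation}
Every integral curve on $X$ has self-intersection at least $-2$. So, by (A1),
\begin{equation}\label{eq:five}
H.D\geq5\quad\text{for every non-zero effective divisor }D.
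\end{equation}

\subsection{Two autoequivalences}
The first one is $\Phi(F)=L\otimes\sigma^*F$. We put $L_m=\Phi^m\cO$ for all $m\in\Z$, which agrees with the earlier notation. For $m>0$, the bundles $L_m$ and $L_{-m}^{-1}$ are ample.

For any $F\in D^b(X)$, the space $\bigoplus_n\Hom(\cO,\Phi^nF)$ is a graded left $B$-module, functorially in $F$. An element $a\in B_m$ acts by $x\mapsto\Phi^m(x)\circ a$.

The second one is the Fourier--Mukai functor $\T$ whose kernel is the ideal sheaf of the diagonal. It comes with a functorial exact triangle
\begin{equation}\label{eq:triangle}
\T F\longrightarrow R\Gamma(F)\otimes\cO\longrightarrow F.
\end{equation}
Up to shift, $\T$ is the spherical twist by $\cO$, so it is an autoequivalence \cite{ST}. It acts on Mukai vectors by $(r,c,s)\mapsto(s,-c,r)$, and $\T\cO\cong\cO[-2]$. Together with Serre duality, this gives
\begin{equation}\label{eq:serre}
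H^j(F)\cong\Ext^j(\cO[-2],\T F)\cong\Ext^{-j}(\T F,\cO)^*.
\end{equation}
We set $\Psi=\T\circ\Phi$.

\subsection{Automorphisms of finite order}
The next statement is standard, and we include the short proof.

\begin{proposition}\label{prop:ring}
Suppose that $\sigma$ has finite order $k$. Then $B$ is a domain, it is a finite module over a finitely generated central subalgebra, and it is Artin--Schelter Gorenstein of dimension $3$.
\end{proposition}

\begin{proof}
Write $L=\cO(D_1)$, and define divisors $D_n$ for $n\in\Z$ by the rule $D_{m+n}=D_m+(\sigma^m)^*D_n$. Then $B=\bigoplus_{n\in\Z}H^0(\cO(D_n))z^n$ is a subring of the skew Laurent ring $\C(X)[z^{\pm1}]$, where $zf=\sigma^*(f)z$. Hence $B$ is a domain.

The divisor $D_k$ is ample and $\sigma$-invariant. The Veronese subring $B^{(k)}$ is its section ring, and $B$ is a finite left $B^{(k)}$-module. The ring $Z$ of $\sigma$-invariants in $B^{(k)}$ is finitely generated and central in $B$, and $B^{(k)}$ is finite over $Z$. This gives the second claim.

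Choose a graded Noether normalization $Z_0\subset Z$; it is a polynomial ring in three variables. The local cohomology of $B$ at the irrelevant ideal $\mathfrak m$ of $Z_0$ vanishes in degrees $0$ and $1$, and
\[
H^{i+1}_{\mathfrak m}(B)=\bigoplus_{n\in\Z}H^i(X,L_n)\qquad(i\geq1).
\]
All the groups $H^1(X,L_n)$ vanish, so $B$ is free over $Z_0$.

The left and right multiplication maps $B_n\times H^2(L_{-n})\to H^2(\cO)$ are perfect pairings, by Serre duality. Thus the graded dual of $H^3_{\mathfrak m}(B)$ is free of rank one over $B$ on either side. By local duality, the same is true of $\Hom_{Z_0}(B,Z_0)$. Therefore $\Ext^i_B(-,B)\cong\Ext^i_{Z_0}(-,Z_0)$ on left and on right modules, up to a shift of grading. The last claim follows.
\end{proof}

\section{The results of Mukai and C\u{a}ld\u{a}raru}\label{sec:mukai}

\subsection{The derived equivalence}
We use the following result of Mukai \cite{Mu} and C\u{a}ld\u{a}raru \cite{Ca}; see also \cite[Chapters 10 and 16]{H2}.

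\begin{theorem}\label{thm:MC}
Let $w$ be a primitive isotropic Mukai vector of positive rank on a polarized K3 surface $X$. Suppose that every Gieseker semistable sheaf with vector $w$ is Gieseker stable. Then the moduli space $Y$ of these sheaves is non-empty and is a projective K3 surface. For some Brauer class $\alpha$ on $Y$, a twisted universal family defines an equivalence $D^b(Y,\alpha)\to D^b(X)$. It takes each skyscraper $\cO_y$ to the sheaf parametrized by $y$.
\end{theorem}

We apply it to $w=\mathbf v$. This vector is primitive, because $H=2D$ would give $D^2=2$ and $H.D=4$, contrary to (A1). The remaining hypothesis is supplied by the next lemma.

\begin{lemma}
A slope semistable torsion-free sheaf with Mukai vector $\mathbf v$ or $\mathbf v^+$ is stable and locally free.
\end{lemma}

\begin{proof}
Twisting by $H$ takes $\mathbf v$ to $\mathbf v^+$, so let $v(E)=\mathbf v^+$. If $E$ is not stable, there is an exact sequence
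\[
0\to I_{Z}(D)\to E\to I_{Z'}(H-D)\to0
\]
with $Z,Z'$ finite and $H.D=4$. Then $4=c_2(E)\geq D.(H-D)=4-D^2$. So $D^2\geq0$, which contradicts (A1).

Thus $E$ is stable, and so is $E^{\vee\vee}$. By \eqref{eq:bound}, the two coincide.
\end{proof}

\subsection{Vector bundles on $Y$}
We write $K_y$ for the stable bundle corresponding to $y\in Y$. It is convenient to shift the equivalence of Theorem \ref{thm:MC}, so that
\[
\Theta\colon D^b(Y,\alpha)\xrightarrow{\ \sim\ }D^b(X),\qquad\Theta(\cO_y)=K_y[2].
\]
An object $\mathcal F\in D^b(Y,\alpha)$ is a twisted vector bundle placed in degree $0$ if and only if
\begin{equation}\label{eq:vb}
\Ext^j(\mathcal F,\cO_y)=0\quad\text{for all }j\neq0\text{ and all }y\in Y.
\end{equation}
If the groups with $j=0$ vanish too, then $\mathcal F=0$. Both statements are local on $Y$, and follow by taking a minimal free resolution.

\section{Kernels of evaluation maps}\label{sec:kernels}

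\subsection{Global generation}
The argument below is of the kind used by Mukai \cite{Mu}: a failure of global generation would produce a stable sheaf forbidden by \eqref{eq:bound}.

\begin{lemma}\label{lem:eval}
Let $E$ be a stable bundle with $v(E)=\mathbf v^+$. Then $E$ is globally generated, $h^0(E)=4$, and $H^1(E)=H^2(E)=0$. Moreover, $\T E$ is a stable bundle with Mukai vector $\mathbf v$.
\end{lemma}

\begin{proof}
Stability gives $H^2(E)=\Hom(E,\cO)^*=0$, so $h^0(E)\geq\chi(E)=4$. Fix any $4$-dimensional subspace $W\subset H^0(E)$. Let $F$ and $K$ be the image and the kernel of $W\otimes\cO\to E$.

\textbf{Step 1.} We show that $E/F$ has finite length.

If $F$ had rank one, then $F^{\vee\vee}=\cO(D)$ would have at least four sections. By \eqref{eq:five} we would get $H.D\geq5$, while $E$ is stable of slope $4$. So $F$ has rank two.

Choose two elements of $W$ which give inclusions $\cO^2\subset F^{\vee\vee}\subset E$. Their determinants vanish on effective divisors $D'$ and $D''$ with $D'+D''=H$. We have $D'\neq0$, since $F^{\vee\vee}$ has more sections than $\cO^2$. So $H.D''\leq3$, and $D''=0$ by \eqref{eq:five}. Thus $E/F$ has finite length $l$.

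\textbf{Step 2.} The sheaf $K$ is reflexive, hence locally free. It has no sections, and $v(K)=(2,-H,2+l)$.

Let $\cO(-D)\subset K$ be an invertible subsheaf. Since $K\subset W\otimes\cO$, the class $D$ is effective, and it is non-zero because $H^0(K)=0$. So $\cO(-D)$ has degree at most $-5$, while $K$ has slope $-4$. Hence $K$ is stable, and $l=0$ by \eqref{eq:bound}.

\textbf{Step 3.} We have shown that every $4$-dimensional space of sections generates $E$. Suppose that $h^0(E)\geq5$. The sections whose value at a given point lies in a given line of the fibre then form a space of dimension at least $4$, which does not generate $E$. This is a contradiction.

So $W=H^0(E)$ and $H^1(E)=0$. By \eqref{eq:triangle}, $\T E=K$.
\end{proof}

\subsection{The action on $Y$}
Condition (A3) is used only in the next proof.

\begin{proposition}\label{prop:perm}
There is a bijection $\tau$ of the set of closed points of $Y$ such that $\Psi K_y\cong K_{\tau(y)}$.
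\end{proposition}

\begin{proof}
The bundle $E=\Phi K_y$ has rank two and $c_1(E)=2L-\sigma^*H=H$. Its Mukai vector is isotropic, so it equals $\mathbf v^+$. Also, $E$ is slope stable with respect to $\sigma^*H$.

Suppose that $E$ is not stable with respect to $H$. Then there is an exact sequence
\[
0\to\cO(D)\to E\to I_Z(H-D)\to0
\]
with $Z$ finite and $H.D\geq4$. The class $\xi=2D-H$ satisfies $\xi.H\geq0$ and $\xi.\sigma^*H<0$. Since $D.(H-D)\leq c_2(E)=4$, we also have $\xi^2=8-4D.(H-D)\geq-8$. This contradicts (A3).

So Lemma \ref{lem:eval} applies, and $\Psi K_y=\T E$ is isomorphic to some $K_{\tau(y)}$. The map $\tau$ is injective because $\Psi$ is an equivalence. If a point $y'$ were not in its image, we would have
\[
\Ext^\bullet(\Psi^{-1}K_{y'},K_y)=\Ext^\bullet(K_{y'},K_{\tau(y)})=0
\]
for all $y$. This would force $\Theta^{-1}\Psi^{-1}K_{y'}=0$, which is absurd.
\end{proof}

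\section{The Koszul property}\label{sec:koszul}

In this section we prove Theorem \ref{thm:koszul}. Put $M_m=\Psi^m\cO$ and, for $m\geq1$, $Q_m=R\Gamma(\Phi M_{m-1})$. The triangle \eqref{eq:triangle} becomes
\begin{equation}\label{eq:M}
M_m\xrightarrow{\ \iota_m\ }Q_m\otimes\cO\longrightarrow\Phi M_{m-1}.
\end{equation}

\subsection{The vanishing}

\begin{proposition}\label{prop:van}
For all $m\geq0$:
\begin{enumerate}
\item[a)] $\Theta^{-1}M_m$ is a twisted vector bundle of rank $4$ on $Y$;
\item[b)] $H^j(\Phi^nM_m)=0$ for all $n\geq1$ and $j\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Apply Lemma \ref{lem:eval} to $K_y^\vee$. By Serre duality, the cohomology of $K_y$ is $4$-dimensional and concentrated in degree $2$. By Proposition \ref{prop:perm},
\[
\Ext^j(\Theta^{-1}M_m,\cO_y)=\Ext^{j+2}(\Psi^m\cO,K_y)=H^{j+2}(K_{\tau^{-m}(y)}).
\]
So a) follows from \eqref{eq:vb}.

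\textbf{Step 2.} By \eqref{eq:M} and induction on $m$, the complex $M_m$ has no cohomology sheaves in negative degrees. This gives b) for $j<0$.

\textbf{Step 3.} Let $j>0$. By \eqref{eq:serre},
\[
H^j(\Phi M_m)\cong\Ext^{-j}(M_{m+1},M_0)^*.
\]
By a), the right-hand side is dual to a negative $\Ext$-group between two twisted sheaves on $Y$, so it vanishes. This proves b) for $n=1$. In particular, each $Q_m$ is a vector space placed in degree $0$.

\textbf{Step 4.} Applying $\Phi^n$ to \eqref{eq:M}, we obtain exact sequences
\[
Q_{m+1}\otimes H^j(L_n)\to H^j(\Phi^{n+1}M_m)\to H^{j+1}(\Phi^nM_{m+1}).
\]
For $j>0$ and $n\geq1$, the first term vanishes because $L_n$ is ample. So b) follows by induction on $n$, simultaneously for all $m$.
\end{proof}

\subsection{The linear resolution}
Consider the graded left $B$-modules
\[
N_m=\bigoplus_{n\geq1}H^0(\Phi^nM_m).
\]
Note that $N_0=B_{\geq1}$. For $m\geq1$, the triangle \eqref{eq:M} induces a sequence of graded modules
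\begin{equation}\label{eq:N}
0\to N_m\to B\otimes Q_m\to N_{m-1}(1)\to0.
\end{equation}
It is exact in positive degrees by Proposition \ref{prop:van}. In degree $0$, the module $N_m$ vanishes and the map on the right is the identity of $Q_m$.

Splicing the sequences \eqref{eq:N}, we get a free resolution
\[
\cdots\to B(-2)\otimes Q_2\to B(-1)\otimes Q_1\to B\to\C\to0.
\]
Hence $B$ is Koszul.

\subsection{The Hilbert series}
Put $a_i=H.(\sigma^i)^*H$ and $c_i=L.(\sigma^i)^*L$. Both sequences are even in $i$, and
\[
a_0=8,\qquad 4c_i=a_{i-1}+2a_i+a_{i+1},\qquad L_m^2=\sum_{|i|<m}(m-|i|)c_i.
\]
Write $\phi(t)=a_0+2\sum_{i\geq1}a_it^i$. Then
\[
\sum_{m\geq1}L_m^2\,t^m=\frac{t}{(1-t)^2}\Big(c_0+2\sum_{i\geq1}c_it^i\Big)=\frac{(1+t)^2\phi(t)-8(1-t^2)}{4(1-t)^2}.
\]
For $m\geq1$ we have $\dim B_m=2+\frac12L_m^2$, by Riemann--Roch and Kodaira vanishing. Therefore
\[
h_B(t)=\frac{1+t}{1-t}+\frac12\sum_{m\geq1}L_m^2\,t^m=\frac{(1+t)^2}{(1-t)^2}\cdot\frac{\phi(t)}8.
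\]
This is \eqref{eq:hilb}, and Theorem \ref{thm:koszul} is proved. \qed

\section{Transition to the dual algebra}\label{sec:dual}

\subsection{The multiplication}
The algebra $B^!$ is obtained from $\Psi$ in the same way as $B$ is obtained from $\Phi$.

\begin{lemma}\label{lem:dual}
There is an isomorphism of graded algebras
\[
B^!\cong\bigoplus_{m\geq0}\Hom(\Psi^m\cO,\cO),
\]
where the product on the right is $a\cdot b=a\circ\Psi^m(b)$ for $a$ of degree $m$.
\end{lemma}

\begin{proof}
We use the notation of Subsection \ref{sub:alg} for the algebra $B$, and put $Q_0=\C$, $\iota_0=\id$. The degree $1$ part of \eqref{eq:N} identifies $Q_{m+1}$ with the kernel of the map
\[
V\otimes Q_m\to(N_{m-1})_2\subset B_2\otimes Q_{m-1}
\]
induced by multiplication. By induction, $Q_m=R_m$ inside $V^{\otimes m}$.

By Proposition \ref{prop:van} and Serre duality, $\Hom(\Phi M_{m-1},\cO)$ and $\Ext^1(\Phi M_{m-1},\cO)$ vanish. So composition with $\iota_m$ is an isomorphism $R_m^*\to\Hom(M_m,\cO)$.

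Let us say that a morphism $f\colon M_n\to M_m$ is \textit{covered} by a linear map $\lambda\colon R_n\to R_m$ if $\iota_m\circ f=(\lambda\otimes\id)\circ\iota_n$. Suppose that this holds. Since \eqref{eq:triangle} is functorial, $\Psi f$ is covered by $H^0(\Phi f)\colon R_{n+1}\to R_{m+1}$. The latter map is the restriction of $\id_V\otimes\lambda$.

It follows that, for $b\in R_n^*$, the morphism $\Psi^m(b)$ is covered by $\id_V^{\otimes m}\otimes b$. For $a\in R_m^*$, the composition $a\circ\Psi^m(b)$ therefore corresponds to the restriction of $a\otimes b$ to $R_{m+n}$. This is the product in $B^!$.
\end{proof}

\subsection{Finiteness over the centre}

\begin{thm}\label{thm:dual}
\textit{Suppose that $H=x+\sigma^*x$ for some $x\in\NS(X)_\Q$ with $x^2>0$. Then $B^!$ is a finite module over a finitely generated central subalgebra.}
\end{thm}

\begin{proof}
Put $G=\Theta^{-1}\Psi\Theta$ and $\cE=\Theta^{-1}\cO$. By Lemma \ref{lem:dual}, we have $B^!=\bigoplus_{m\geq0}\Hom(G^m\cE,\cE)$.

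\textbf{Step 1.} The Fourier--Mukai equivalence $G$ takes $\cO_y$ to $\cO_{\tau(y)}$. So its kernel is a twisted sheaf on $Y\times Y$, flat over the first factor, with fibres of length one. It follows that $\tau$ is an automorphism of $Y$ and that the kernel is an invertible twisted sheaf on its graph. This is the argument of \cite[Corollary 5.23]{H1}, which is local and so applies to twisted sheaves. In particular, $G$ restricts to an autoequivalence of $\Coh(Y,\alpha)$.

\textbf{Step 2.} We show that $\tau$ has finite order.

Write $x'=\sigma^*x$. Since $x^2=(x')^2$, we have $x.H=x'.H=4$. Also $x'.\sigma^*H=x.H=4$, so $x'.L=4$. The vector $\mathbf u=(0,x,-2)$ is orthogonal to $\mathbf v$ and has positive square. We compute
\[
\Phi(\mathbf u)=(0,x',2),\qquad\Psi(\mathbf u)=(2,-x',0)=\mathbf u+\mathbf v.
\]
Thus $\Psi$, which fixes $\mathbf v$, acts on the hyperbolic lattice $\mathbf v^\perp/\Z\mathbf v$ with a fixed vector of positive square. Here $\mathbf v^\perp$ is taken in $\Z\oplus\NS(X)\oplus\Z$. So some power $\Psi^q$, $q\geq1$, acts trivially on this lattice.

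For a curve $C\subset Y$, the Mukai vector of $\Theta(\cE|_C)$ lies in $\mathbf v^\perp$. Moreover, $G^q(\cE|_C)$ is the restriction of the rank $4$ bundle $G^q\cE$ to $\tau^q(C)$. For any second curve $C'$, Riemann--Roch gives
\[
-16\,\tau^q(C).C'=\chi\big(G^q(\cE|_C),\cE|_{C'}\big)=\chi(\cE|_C,\cE|_{C'})=-16\,C.C'.
\]
So $\tau^q$ acts trivially on $\NS(Y)$. A polarized K3 surface has finitely many automorphisms, and hence $\tau$ has finite order $d$.

The kernel of $G^d$ is now an ordinary line bundle on the diagonal. We fix an isomorphism $G^d\cong\cN^{-1}\otimes(-)$, where $\cN$ is a line bundle on $Y$.

\textbf{Step 3.} We show that $\cN$ is semiample.

By \eqref{eq:serre} and Proposition \ref{prop:van}, $\Ext^j(G^m\cE,\cE)=0$ for $m\geq1$ and $j\neq0$. Since $\cO_Y$ is a direct summand of $\mathcal End(\cE)$, we get $H^1(\cN^n)=H^2(\cN^n)=0$ for all $n\geq1$. Then $h^0(\cN^n)=2+\frac12n^2(\cN.\cN)$ for all such $n$. So $\cN.\cN\geq0$, and $\cN$ is effective and non-trivial.

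Suppose that $\cN.C<0$ for an integral curve $C$. For $n\gg0$, the middle term of the exact sequence
\[
H^1(\cN^n)\to H^1(\cN^n|_C)\to H^2(\cN^n(-C))
\]
is non-zero, while the outer terms vanish. Hence $\cN$ is nef. A nef line bundle on a K3 surface is semiample \cite[Chapter 2]{H2}.

\textbf{Step 4.} By Step 3, the algebra $S=\bigoplus_{n\geq0}H^0(\cN^n)$ is finitely generated. Its component $S_n$ is the space of natural transformations $G^{dn}\to\id$ on $\Coh(Y,\alpha)$. Indeed, such a transformation acts on every fibre of a twisted bundle by the scalar by which it acts on the corresponding skyscraper, and every twisted sheaf is a quotient of a bundle.

Evaluation at $\cE$ embeds $S$ in $B^!$. As a left $S$-module,
\[
B^!=\bigoplus_{r=0}^{d-1}\ \bigoplus_{n\geq0}H^0\big(\mathcal Hom(G^r\cE,\cE)\otimes\cN^n\big).
\]
This module is finitely generated because $\cN$ is semiample.

Since $G$ is an equivalence, there is a graded automorphism $\gamma$ of $S$ such that $G(s_{\mathcal F})=\gamma(s)_{G\mathcal F}$ for all $s$ and $\mathcal F$. We have $\gamma^d=\id$, because tensoring with a line bundle commutes with multiplication by sections. For $b\in B^!_m$ and $s\in S_n$, naturality gives
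\[
b\cdot s=b\circ\gamma^m(s)_{G^m\cE}=\gamma^m(s)_{\cE}\circ G^{dn}(b)=\gamma^m(s)\cdot b.
\]
So the ring of invariants $S^\gamma$ is central in $B^!$. It is finitely generated and $S$ is finite over it. Hence $B^!$ is finite over $S^\gamma$.
\end{proof}

\subsection{The end of the proof}
Let $(X,H,\sigma)$ be the admissible triple of Proposition \ref{prop:exist} with $k=6$, and let $A=B(X,L,\sigma)$. Thus $\sigma$ has order $6$, and
\[
H=P+2w,\qquad P^2=24,\qquad w^2=-4,
\]
where $\sigma^*P=P$ and $(\sigma^*)^2w=\sigma^*w-w$. In particular, $P$ is orthogonal to $w$ and $\sigma^*w$, and $w.\sigma^*w=-2$.

The algebra $A$ is Koszul by Theorem \ref{thm:koszul}. Proposition \ref{prop:ring} gives part a) of Theorem \ref{thm:main}, and part b) for $A$. The class
\[
x=\tfrac12P+\tfrac23(2w-\sigma^*w)
\]
satisfies $x+\sigma^*x=H$ and $x^2=6-\frac{16}3>0$. So Theorem \ref{thm:dual} gives part b) for $A^!$.

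Finally, $H.(\sigma^i)^*H=24-16\cos(\pi i/3)$. We use the identity
\[
1+2\sum_{i\geq1}\cos(i\theta)t^i=\frac{1-t^2}{1-2t\cos\theta+t^2}.
\]
It shows that the last factor in \eqref{eq:hilb} equals
\[
3\,\frac{1+t}{1-t}-2\,\frac{1-t^2}{1-t+t^2}=\frac{(1+t)(1+t+t^2)}{(1-t)(1-t+t^2)}.
\]
This gives the stated formula for $h_A$. That series satisfies $h_A(t)h_A(-t)=1$, so $h_{A^!}=h_A$. Theorem \ref{thm:main} is proved. \qed

\begin{remark}
The case $k=4$ of Proposition \ref{prop:exist} gives a second counterexample to \eqref{eq:ci}. Here $H.(\sigma^i)^*H=16-8\cos(\pi i/2)$. So $B$ is a noetherian Artin--Schelter Gorenstein Koszul domain with
\[
h_B(t)=\frac{(1+t)^5}{(1-t)^3(1+t^2)},\qquad h_{B^!}(t)=\frac{(1+t)^3(1+t^2)}{(1-t)^5}.
\]
We make no claim about the ring structure of $B^!$ in this case.
\end{remark}

\appendix

\section{Construction of admissible triples}

\subsection{A numerical criterion}
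For an element $y$ of a negative definite lattice, we write $|y|=\sqrt{-y^2}$.

\begin{lemma}\label{lem:crit}
Let $\sigma$ be an automorphism of a projective K3 surface $X$. Suppose that $\NS(X)=\Z P\oplus\Omega$ is an orthogonal direct sum, where $P$ is ample and $\sigma$-invariant, and $\Omega$ has no vectors of square $-2$. Let $u\in\Omega$ satisfy $P^2+u^2=8$ and $\sigma^*u\equiv u\pmod2$. Then $(X,P+u,\sigma)$ is admissible.
\end{lemma}

\begin{proof}
Put $H=P+u$ and $p=P^2$, so that $|u|^2=p-8$. Condition (A2) is clear. The lattice $\Omega$ is even and negative definite, so its only vector of square at least $-2$ is zero.

Let $D=nP+y$, with $y\in\Omega$, be non-zero with $D^2\geq-2$. Then $n\neq0$, and we may assume $n\geq1$. We have $|y|^2\leq(p+2)n^2$, so the Cauchy--Schwarz inequality gives
\[
H.D\geq n\Big(p-\sqrt{(p-8)(p+2)}\Big)=n\Big(p-\sqrt{(p-3)^2-25}\Big)>3n.
\]
Suppose that $H.D=4$. Then $n=1$, so $D-H\in\Omega$, and $(D-H)^2=D^2\geq-2$. This forces $D=H$, which is absurd. Hence $H.D\geq5$, which proves (A1).

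Every $(-2)$-curve has $n\geq1$, since $P$ is ample. So $H$ is positive on all such curves. As $H^2>0$ and $H.P>0$, the class $H$ is ample.

Finally, let $\xi=nP+y\equiv H\pmod2$ with $\xi^2\geq-8$. Then $n$ is odd, and so $|y|^2\leq(p+8)n^2$. Both $|y.u|$ and $|y.\sigma^*u|$ are at most $|n|\sqrt{p^2-64}$, which is less than $|n|p$. Thus $\xi.H$ and $\xi.\sigma^*H$ both have the sign of $n$. This proves (A3).
\end{proof}

\subsection{Symplectic automorphisms}
Let $k\in\{4,6\}$. There exist K3 surfaces with a symplectic automorphism of order $k$. Let $g$ be the induced isometry of the K3 lattice $\Lambda$, and let $\Omega$ be the orthogonal complement of the invariant lattice $\Lambda^g$. We need the following known facts.

\begin{enumerate}
\item[i)] The lattice $\Omega$ is negative definite and has no vectors of square $-2$. Symplectic automorphisms of orders $3$ and $6$ have $6$ and $2$ fixed points, respectively (Nikulin \cite{N}).
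\item[ii)] The anti-invariant lattice of a symplectic involution is isometric to $E_8(-2)$ (Morrison \cite{Mo}).
\item[iii)] The hyperbolic plane $U$ is an orthogonal summand of $\Lambda^g$. More precisely, $\Lambda^g\cong U\oplus U(4)^{2}\oplus\langle-2\rangle^{2}$ for $k=4$, and $\Lambda^g\cong U\oplus U(6)^{2}$ for $k=6$ (Garbagnati--Sarti \cite{GS}; see also Hashimoto \cite[Section 10.3]{Ha}).
\end{enumerate}

\begin{lemma}\label{lem:w}
There is $w\in\Omega$ with $w^2=-4$ such that $g^2w=-w$ if $k=4$, and $g^2w=gw-w$ if $k=6$.
\end{lemma}

\begin{proof}
By ii), the sublattice $\Omega'=\ker(g^{k/2}+1)$ of $\Omega$ is isometric to $E_8(-2)$. We call its vectors of square $-4$ roots. For $k=4$, any root will do.

Let $k=6$. The isometry $\rho=-g$ of $\Omega'$ satisfies $\rho^3=1$. By i) and the Lefschetz formula, the traces of $g$ and $g^4$ on $\Lambda$ are $0$ and $4$. So the trace of $g$ on $\Omega'$ is $\frac12(\tr g-\tr g^4)=-2$, and hence $\rho\neq1$.

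Every isometry of $E_8$ lies in its Weyl group. So $\rho$ is a product of reflections in roots orthogonal to its fixed space \cite[Section 1.12]{Hu}. Any such root $w$ satisfies $(1+\rho+\rho^2)w=0$, as required.
\end{proof}

\begin{proposition}\label{prop:exist}
For $k\in\{4,6\}$, there is an admissible triple $(X,H,\sigma)$ with $\sigma$ of order $k$, and a marking of $X$ under which $\sigma^*=g$, such that $H=P+u$. Here $P$ is $\sigma$-invariant and, with $w$ as in Lemma \ref{lem:w},
\[
\begin{array}{lll}
P^2=16, & u=w+gw & \text{if }k=4,\\[2pt]
P^2=24, & u=2w & \text{if }k=6.
\end{array}
\]
\end{proposition}

\begin{proof}
For $k=4$ we have $w.gw=gw.g^2w=-w.gw$, so $w.gw=0$. Hence $u^2=-8$ and $gu-u=-2w$. For $k=6$ we have $u^2=-16$. In both cases $gu-u\in2\Omega$.

Choose a primitive vector $P$ of square $8-u^2$ in the summand $U$ given by iii). Since $U$ is unimodular, $\Lambda=U\oplus U^\perp$, and $\Omega$ is a primitive sublattice of $U^\perp$. So $\Sigma=\Z P\oplus\Omega$ is a primitive hyperbolic sublattice of $\Lambda$, and $\Sigma^\perp\subset\Lambda^g$.

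By the surjectivity of the period map, applied to a very general period in $\Sigma^\perp\otimes\C$, there is a marked projective K3 surface $X$ with $\NS(X)=\Sigma$. No $(-2)$-class in $\Sigma$ is orthogonal to $P$, by i). After changing the marking by a sign and by reflections in $(-2)$-classes of $\Sigma$, we may therefore assume that $P$ is ample.

Now $g$ is a Hodge isometry which fixes an ample class. By the Torelli theorem, $g=\sigma^*$ for a unique automorphism $\sigma$, and $\sigma$ has order $k$ (see \cite[Chapters 7, 8 and 15]{H2} for these facts). Lemma \ref{lem:crit} completes the proof.
\end{proof}

\end{document}
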